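\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Kh}{\widehat{K}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\mfd}{mfd}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\covgon}{cov.gon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
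\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{The asymptotic degree of irrationality of normal divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In this paper we ask how singular a divisor $X\subset Y$ of large degree can be before its degree of irrationality stops being governed by $Y$. We work over $\C$.

The \textit{degree of irrationality} $\irr(X)$ of an $n$-dimensional variety is the least degree of a dominant rational map $X\dra\P^n$. Let $Y$ be smooth and projective of dimension $n+1\ge2$. By a \textit{fibration} of $Y$ we mean a dominant rational map $\psi\colon Y\dra\P^n$, and we write $C_\psi$ for the closure of its general fiber. The \textit{minimal fibering degree} of a big divisor $A$ is
\[
\mfd(Y,A):=\min_\psi\ A\cdot C_\psi ,
\]
and the fibrations attaining it are called \textit{$A$-minimal}. Levinson, Stapleton and Ullery introduced this invariant. They proved \cite[Thm.~A]{LSU} that if $A$ is ample, $E$ is effective, $d\gg0$ and $X\in|dA+E|$ is \textit{smooth}, then every map computing $\irr(X)$ is the restriction of an $A$-minimal fibration, and $\irr(X)=d\cdot\mfd(Y,A)+O(1)$.

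Their argument, like those of \cite{BCD,BDELU,CCZ}, needs the sections of $\omega_X$ to be holomorphic forms on a resolution, so its natural limit is canonical singularities. Some hypothesis is certainly needed, since there are rational nodal plane curves of every degree. We show that for normal divisors the theorem holds far beyond the canonical, and even the log canonical, range, and we find where it breaks down.

We measure singularities by the log canonical threshold $\lct(Y,X)$, by the largest multiplicity $m(X)$ of a point of $X$, and by
\[
\lambda(X):=\max\Big\{1,\ \sup_P\frac{j_P}{k_P+1}\Big\}.
\]
Here $P$ runs over the prime divisors on resolutions of $X$, $j_P$ is the order of the Jacobian ideal along $P$, and $k_P$ is the Mather discrepancy (see \S1). A normal divisor has $\lambda(X)=1$ exactly when it is log canonical. If the singularities are isolated, then $\lambda(X)$ is at most the largest Tjurina number of a singular point. If they are ordinary multiple points, then $\lambda(X)\le m(X)$.

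\begin{maintheorem}\label{thmA}
Let $Y$ be a smooth projective variety of dimension $n+1$, let $A$ be a nef and big divisor, and let $E$ be any divisor. There is a constant $B=B(Y,A,E)$ with the following property. Let $d\ge B$, and let $X\in|dA+E|$ be a normal prime divisor satisfying at least one of
\[
\textup{(a)}\ \ \lct(Y,X)\ge\frac12+\frac Bd,\qquad
\textup{(b)}\ \ \lambda(X)\le\frac{\sqrt d}{B},\qquad
\textup{(c)}\ \ \lambda(X)\,m(X)^{n+1}\le\frac dB .
\]
\begin{enumerate}
\item Every rational map $X\dra\P^n$ of degree $\irr(X)$ is the restriction of an $A$-minimal fibration of $Y$.
\item With implied constants depending only on $Y$, $A$ and $E$,
\[
d\cdot\mfd(Y,A)-O(m(X))\ \le\ \irr(X)\ \le\ \mfd(Y,X)=d\cdot\mfd(Y,A)+O(1).
\]
\item If every $A$-minimal fibration becomes a morphism after a Cremona transformation of the target, then $\irr(X)=\mfd(Y,X)$.
\end{enumerate}
\end{maintheorem}

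The singularities need not be isolated, and there is no restriction on their number. Under (a) we have $m(X)<2n+2$, so the error in (2) is $O(1)$, as in the smooth case. The thresholds in (a) and (b) are optimal up to the value of $B$.

\begin{maintheorem}\label{thmB}
Let $n\ge2$.
\begin{enumerate}
\item For every even $d\ge4$ there is a normal hypersurface $X\subset\P^{n+1}$ of degree $d$ with $m(X)=2$, $\lct(\P^{n+1},X)\ge\frac12+\frac2d$ and $\irr(X)\le d/2$.
\item For every $Y$, every ample $A$ and every $E$, there are infinitely many $d$ for which some normal $X\in|dA+E|$ has $\lambda(X)=O(\sqrt d)$ and $\irr(X)\le d/2$.
\end{enumerate}
\end{maintheorem}

So a bound on multiplicities alone does not force $\irr(X)$ to have slope $\mfd(Y,A)$, even for surfaces in $\P^3$ with isolated double points. It does force linear growth, whatever the discrepancies of $X$ are. Recall that $\covgon(X)$ is the least gonality of a curve through a general point of $X$.

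\begin{maintheorem}\label{thmC}
For $Y,A,E$ as in Theorem~\ref{thmA} there is a constant $c>0$ such that every normal prime divisor $X\in|dA+E|$ with $m(X)^{n+1}\le cd$ has a resolution of general type, and satisfies
\[
\irr(X)\ \ge\ \covgon(X)\ \ge\ \frac{c\,d}{m(X)^{n+1}}.
\]
\end{maintheorem}

At the other extreme, for very general $X$ we show that the bounded term in Theorem~\ref{thmA}(2) is eventually constant. This extends part (3) to varieties with arbitrary minimal fibrations.

\begin{maintheorem}\label{thmD}
If $A$ is ample, there is an integer $b=b(Y,A,E)\ge0$ such that $\irr(X)=\mfd(Y,X)-b$ for all $d\gg0$ and very general $X\in|dA+E|$. In particular $\irr(X)$ is a polynomial of degree one in $d$ for $d\gg0$.
\end{maintheorem}

For $Y=\P^{n+1}$ this is the theorem of \cite{BDELU}, with $b=1$.

The outline of the proof of Theorem~\ref{thmA} comes from \cite{BCD,LSU}: one puts the fibers of a map on curves of small degree, and shows that exactly one of these curves passes through a general point of $Y$. In place of canonical forms and the Cayley--Bacharach theorems of \cite{Banerjee,Picoco}, we use intersection theory on the preimage of a line in $\P^n$. Mather discrepancies were developed in \cite{dFEI,Ishii,dFD}, and de Fernex \cite{dF} applied them to the birational rigidity of singular Fano hypersurfaces. Theorem~\ref{thmC} and cases (a) and (c) also need a lower bound for a polar degree. The topological meaning of the polar degree is due to Dimca and Papadima \cite{DP}, and for isolated singularities in projective space Hodge-theoretic bounds appear in \cite{Varchenko,SST}. Theorem~\ref{thmC} can be viewed as an analogue of the Matsuoka--Sakai inequality $d<3m$ for rational cuspidal plane curves \cite{MS}.

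We do not know the optimal dependence on the multiplicity. Example~\ref{ex:double} has $\irr(X)\le d/m(X)$, which suggests the following.

\begin{question}
Can $m(X)^{n+1}$ be replaced by $m(X)$ in Theorems~\ref{thmA} and~\ref{thmC}?
\end{question}

In \S1 we collect the basic properties of $\lambda(X)$. In \S2 we bound the canonical class of a resolution from below and prove Theorem~\ref{thmC}. Theorems~\ref{thmA}, \ref{thmB} and \ref{thmD} are proved in \S3, \S4 and \S5 respectively.

\section{Mather discrepancies of a normal divisor}

In this section we fix notation and compare $\lambda(X)$ with more familiar invariants.

\medskip
\noindent\textbf{Assumptions.} Let $Y,A,E$ be as in Theorem~\ref{thmA}. All constants depend only on these data. Fix a very ample divisor $H$ such that $H\pm K_Y$ and $H\pm E$ are ample, $T_Y(H)$ is globally generated and $H^1(Y,H)=0$. One more condition of this kind is imposed in the proof of Lemma~\ref{polar}. We embed $Y\subset\P^N$ by $|H|$ and measure degrees with $H$. Write $A\sim_\Q\kappa H+D_0$ with $\kappa>0$ and $D_0$ effective. Put
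\[
L:=dA+E,\qquad L':=L+H,
\]
so that $L'$ is ample. Let $X\in|L|$ be a normal prime divisor, with $d$ large enough that $X\not\subset D_0$. Set
\[
m:=m(X),\qquad\lambda:=\lambda(X),\qquad\mu:=\min\{\lambda,m^{n+1}\}.
\]
The pair $(Y,tX)$ is klt for $t<1/m$ \cite[9.5.13]{Laz}, and so it is log canonical for $t=1/m$. Let $J\subset\Oc_Y$ be the ideal generated by a local equation $F$ of $X$ and its first partial derivatives.

\begin{definition}
An \textit{alteration} of $X$ is a surjective, generically finite morphism $\nu\colon W\to X$ from a smooth projective variety. For a prime divisor $P\subset W$ let $j_P:=\ord_P(J\Oc_W)$. Let $k_P$ be the least order along $P$ of the pullback of a local $n$-form on $Y$; equivalently, $k_P$ is the length of $\Omega_{W/Y}$ at the generic point of $P$. Put
\[
\Delta:=\sum j_PP,\qquad\Kh:=\sum k_PP .
\]
\end{definition}

When $\nu$ is birational, $k_P$ is the Mather discrepancy. We omit pullbacks of divisors from the notation, and write $D\succeq D'$ if $D-D'$ is pseudoeffective.

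\begin{proposition}[Elementary properties]\label{elem}
Let $\nu\colon W\to X$ be an alteration.
\begin{enumerate}
\item $K_W\sim K_Y+L-\Delta+\Kh$. Moreover $\lambda=1$ if and only if $X$ is log canonical.
\item Every $P\subset W$ satisfies $j_P\le\lambda(k_P+1)$. If $j_P>0$, then $\dim\nu(P)\le n-2$ and $k_P\ge1$.
\item The sheaf $J(L')$ is globally generated. On $W$ we have
\begin{equation}\label{eq:basic}
L'\succeq\Delta,\qquad L'\succeq\kappa dH,\qquad K_W+2H\succeq L'-\Delta+\Kh .
\end{equation}
\item $m\le n\lambda+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The image of $\Omega^n_Y|_X\to\omega_X$ is $J\cdot\omega_X$. So a local generator of $\omega_X$ has order $k_P-j_P$ along $P$, and for birational $\nu$ the log discrepancy of $P$ is $k_P+1-j_P$.

(2) The valuation $\ord_P$ restricts to $e\cdot\ord_{P_0}$ for some $e\ge1$ and some prime divisor $P_0$ on a resolution of $X$. Then $j_P=ej_{P_0}$, and the ramification formula gives $k_P+1=e(k_{P_0}+1)$. If $j_P>0$, then $\nu(P)\subset\Sing X$, which has dimension at most $n-2$ by normality. Hence $\nu$ is not an immersion at a general point of $P$, that is, $k_P\ge1$.

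(3) The sheaf of differential operators $\Oc(L)\to\Oc(L)$ of order at most one is an extension of $T_Y$ by $\Oc_Y$. Its twist by $H$ is globally generated by the choice of $H$, and evaluation on the section defining $X$ maps this twist onto $J(L')$. This gives the first inequality. The other two follow from $L'-\kappa dH\sim_\Q dD_0+(H+E)$ and from (1).

(4) Let $x\in X$ have multiplicity $m$, let $P$ be an exceptional divisor of the normalized blow-up of $X$ at $x$, and let $e=\ord_P\mathfrak m_x$. For general $x_1,\dots,x_n\in\mathfrak m_x$, the ratios $x_i/x_1$ with $i\ge2$ form a transcendence basis of $\C(P)$. So $dx_1\wedge\dots\wedge dx_n$ has order $ne-1$, and $k_P+1\le ne$. Since $J\subset\mathfrak m_x^{m-1}$, we have $j_P\ge(m-1)e$.
\end{proof}

\begin{example}
If $P$ is centered at an isolated singular point $x$, then $k_P+1\ge n\ord_P\mathfrak m_x$. If the Tjurina number of $x$ is $\tau$, then $\mathfrak m_x^\tau\subset J$, so $j_P/(k_P+1)\le\tau/n$. At an ordinary $m$-fold point the integral closure of $J$ is $\mathfrak m_x^{m-1}$, so $j_P/(k_P+1)\le(m-1)/n$.
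\end{example}

\noindent\textbf{Local coordinates.} The following construction will be used twice. Let $P\subset W$ be a prime divisor, and put $j=j_P$ and $k=k_P$. We work near the generic points of $P$ and $\nu(P)$. Choose \'etale coordinates $u,w_2,\dots,w_n$ on $W$ with $P=\{u=0\}$. Choose \'etale coordinates $x_1,\dots,x_n,z$ on $Y$, ordered so that $dx_1\wedge\dots\wedge dx_n$ has order $k$ along $P$. Using the map $(x_1,\dots,x_n)$, form
\[
W^+:=W\times_{\mathbb A^n}Y .
\]
It is smooth, with coordinates $u,w_2,\dots,w_n$ and $s:=z-\nu^*z$, and it contains $W$ as the divisor $s=0$. The Jacobian of $W^+\to Y$ is a unit times $u^k$, and $\partial_s=\partial_z$. The pullback $\Phi$ of $F$ to $W^+$ satisfies
\begin{equation}\label{eq:Phi}
\Phi|_{s=0}=0,\qquad\Phi_s|_{s=0}=\nu^*F_z\in(u^j).
\end{equation}

\begin{lemma}\label{lct}
If $(Y,tX)$ is log canonical for some $\frac12<t\le1$, then $\lambda\le1/(2t-1)$ and $m<2n+2$.
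\end{lemma}

\begin{proof}
Take $P$ with $j>0$. By \eqref{eq:Phi} we have $\Phi\in(u^js,s^2)$. So the monomial valuation with $v(u)=1$ and $v(s)=j$ has $v(\Phi)\ge2j$. The crepant pullback $(W^+,t\dv\Phi-k\dv u)$ of $(Y,tX)$ has nonnegative log discrepancies \cite[5.20]{KM}. Hence $1+j+k\ge2tj$, which is the first claim. Blowing up a point of multiplicity $m$ gives $tm\le n+1$, which implies the second.
\end{proof}

\section{The canonical class of a resolution}

The goal of this section is the following estimate, which takes the place of the adjunction formula.

\begin{proposition}\label{positive}
There is a constant $c_1>0$ such that, if $d/\mu$ is sufficiently large, every alteration $W$ of $X$ satisfies
\[
K_W\succeq rH,\qquad\text{where }r:=c_1d/\mu .
\]
\end{proposition}

The harder case is $\mu=m^{n+1}$. We first find a $\Q$-divisor on $Y$ that vanishes as much as $J$ does and has appreciably smaller degree than $X$. We then show that little is lost when the multiple of $X$ that it contains is removed.

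Let $\widetilde Y\to Y$ be a log resolution of $J$ that is an isomorphism away from $\Sing X$. Write $J\Oc_{\widetilde Y}=\Oc(-\Sigma)$ and $G:=L'-\Sigma$. By Proposition~\ref{elem}(3), $|G|$ is base point free.

\begin{lemma}\label{polar}
There is a constant $c_0>0$ such that $G^{n+1}\ge c_0(d/m)^{n+1}$ if $d/m$ is sufficiently large.
\end{lemma}

\begin{proof}
Let $U$ be a smooth closed subvariety of dimension $n+1$ in an algebraic torus, and put $\chi=(-1)^{n+1}\chi_{\mathrm{top}}(U)$. We use two facts.
\begin{itemize}
\item A general linear combination of the logarithmic differentials of the coordinates has exactly $\chi$ zeros on $U$ \cite[Thm.~1]{Huh}.
\item For $\mathcal L$ in a dense Zariski open set of rank one local systems on the torus, $H^i(U,\mathcal L)=0$ for $i\ne n+1$ (\cite{GL}, \cite[Thm.~1.1]{LMW}). For such $\mathcal L$ we have $\dim H^{n+1}(U,\mathcal L)=\chi$.
\end{itemize}

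Fix a reduced divisor $D$ containing the supports of $A$ and $E$, such that $Y_0=Y\setminus D$ has trivial tangent bundle and is embedded as a closed subvariety of a torus by units $y_1,\dots,y_\rho$. Fix a frame $\xi_0,\dots,\xi_n$ of $T_{Y_0}$, the dual volume form $\omega_0$, and an effective divisor $D_1$ supported on $D$ that bounds the poles of the $\xi_i$. These data depend only on $Y,A,E$, so we may assume that $H$ was chosen with $H-D-D_1$ very ample. In this proof $F$ denotes a rational function with $\dv F=X-L$. Then $(F,y_1,\dots,y_\rho)$ embeds $U:=Y_0\setminus X$ as a closed subvariety of a torus.

We first show that $\chi\le G^{n+1}$. Let $\theta$ be a general combination of $dF/F$ and the $dy_i/y_i$. The functions $F\cdot\theta(\xi_i)$ are sections of $J(L+D+D_1)$. Multiply them by a section of $H-D-D_1$ that is nonzero at the zeros of $\theta$. We obtain $n+1$ sections of $G$ whose common zero locus has at least $\chi$ isolated points. Since $G$ is globally generated, the other components contribute nonnegatively to $G^{n+1}$ \cite[\S12.2]{Fulton}.

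Next we bound $\chi$ from below. Take rational numbers $t\in(\frac1{4m},\frac1{2m})$ and $t_i\in(0,1)$. The forms
\[
\omega=g\,F^{-t}y_1^{t_1}\cdots y_\rho^{t_\rho}\,\omega_0,\qquad g\in\Oc(Y_0),
\]
take values in a rank one local system $\mathcal L$ of finite order. These local systems are Zariski dense, so we may assume $\dim H^{n+1}(U,\mathcal L)=\chi$. There is a fixed divisor $D_2$ supported on $D$ such that $\dv\omega\ge-tX$ whenever $g\in H^0(Y,\lfloor td\rfloor A-D_2)$. Since $(Y,tX)$ is klt, such a form $\omega$ is square integrable.

Let $U'\to U$ be a finite \'etale cover trivializing $\mathcal L$. The pullback of $\omega$ extends holomorphically to a smooth compactification of $U'$ with normal crossing boundary. If $g\neq0$, its class in $H^{n+1}(U',\C)$ is therefore nonzero \cite[3.2.13--14]{Deligne}, and so is the class of $\omega$ in $H^{n+1}(U,\mathcal L)$. Thus $\chi\ge h^0(Y,\lfloor td\rfloor A-D_2)$. The lemma follows because $A$ is big.
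\end{proof}

We denote integral closure by a bar. The first half of the next proof is a variant of Teissier's idealistic Bertini theorem \cite{Teissier}.

\begin{lemma}\label{division}
Let $P\subset W$ be a prime divisor on an alteration, and let $g$ be a regular function on $Y$ near the generic point of $\nu(P)$. If $F^\alpha g\in\overline{J^\gamma}$ with $0\le\alpha\le\gamma$, then
\[
\ord_P(\nu^*g)\ \ge\ (\gamma-\alpha)j_P-\gamma(k_P+1).
\]
\end{lemma}

\begin{proof}
We use the local coordinates of \S1. Complete the local ring of $W^+$ at the generic point of $P$, and extend the coefficient field to the algebraic closure $\Bbbk$ of $\C(w_2,\dots,w_n)$. This gives $R=\Bbbk[[u,s]]$, on which the $\partial_{w_i}$ act through the coefficients. Let $I=(\Phi,\Phi_s)\subset R$.

The map $W^+\to Y$ is \'etale where $u\neq0$, and $X$ is reduced. So $\Phi=u^a\Psi$ with $\Psi$ square-free and prime to $u$. By Weierstrass preparation $\Psi$ and $\Psi_s$ are coprime, and $I=u^a(\Psi,\Psi_s)$. The ideal $\overline{I^i}$ is defined by the conditions $v\ge i\,v(I)$, where $v$ runs over the Rees valuations of $I$ \cite[\S9.6]{Laz}. These are $\ord_u$, if $a>0$, and the exceptional curves of the normalized blow-up of $(\Psi,\Psi_s)$. The function $\Psi/\Psi_s$ is nonconstant on each such curve. Hence
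\begin{equation}\label{eq:rees}
v(\Phi)=v(I)\quad\text{for every Rees valuation $v$ of $I$.}
\end{equation}

We claim that $\partial\Phi\in\overline I$ for $\partial\in\{u\partial_u,\partial_{w_2},\dots,\partial_{w_n}\}$. The condition at $\ord_u$ is clear. If $v$ is exceptional, take a formal arc transverse to the corresponding curve at a general point. It has the form $u=\tau^e$, $s=\zeta(\tau)$ with $\zeta\in\tau\Bbbk[[\tau]]$, and the order in $\tau$ computes $v$ on $\Phi$, $\Phi_s$ and $\partial\Phi$. The derivation $\partial$ extends to $\Bbbk[[\tau]]$, where it does not decrease orders. The claim now follows from the chain rule
\[
(\partial\Phi)(u,\zeta)=\partial\big(\Phi(u,\zeta)\big)-\Phi_s(u,\zeta)\,\partial\zeta .
\]

By Cramer's rule each $u^k\partial_{x_i}$ is a regular vector field on $W^+$. So the claim gives $u^{k+1}JR\subset\overline I$, and hence $u^{\gamma(k+1)}\Phi^\alpha g\in\overline{I^\gamma}$. By \eqref{eq:rees} it follows that $u^{\gamma(k+1)}g\in\overline{I^{\gamma-\alpha}}$. Now set $s=0$. By \eqref{eq:Phi} this maps $I$ into $(u^j)$, and the lemma follows.
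\end{proof}

\begin{proof}[Proof of Proposition~\ref{positive}]
Suppose first that $\mu=\lambda$. Proposition~\ref{elem}(2) gives $\Delta\le2\lambda\Kh$. By \eqref{eq:basic},
\[
2\lambda(K_W+2H)\ \succeq\ L'-\Delta+2\lambda\Kh\ \succeq\ L'\ \succeq\ \kappa dH,
\]
and the result follows for $d/\lambda$ large.

Suppose now that $\mu=m^{n+1}$. By Siu's criterion \cite[2.2.15]{Laz}, $G-\tau H$ is big whenever $G^{n+1}>(n+1)\tau\,G^n\cdot H$. We have $G^n\cdot H\le L'^n\cdot H=O(d^n)$. So Lemma~\ref{polar} allows us to take for $\tau\ge2$ an integer that is at least a fixed positive multiple of $d/m^{n+1}$.

For some $\gamma>0$ there is then a nonzero section of $\overline{J^\gamma}(\gamma L'-\gamma\tau H)$. Write it as $F^\alpha g$, where $g$ does not vanish on $X$. Then $g$ is a section of $(\gamma-\alpha)L-\gamma(\tau-1)H$, which forces $\alpha<\gamma$. Since $k_P+1\le2k_P$ whenever $j_P>0$, Lemma~\ref{division} gives $\dv(\nu^*g)\ge(\gamma-\alpha)\Delta-2\gamma\Kh$. Dividing by $\gamma$ and using \eqref{eq:basic}, we get
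\[
(\tau-1)H\ \preceq\ \frac{\gamma-\alpha}{\gamma}(L'-\Delta)+2\Kh\ \preceq\ 2(K_W+2H).
\]
The result follows for $d/m^{n+1}$ large.
\end{proof}

To pass from genus to gonality we use a Castelnuovo-type bound.

\begin{lemma}\label{hurwitz}
Let $T$ be a smooth projective curve of genus $g$ with a map to $\P^N$, and let $h=\deg\Oc_T(1)$. Let $\phi\colon T\to\P^1$ have degree $\delta$. If a general fiber of $\phi$ imposes $\delta$ independent conditions on forms of degree $k$, then $g-1+\delta\le kh$. In particular, if $T$ is birational to its image, its gonality exceeds $(g-1)/h$.
\end{lemma}

\begin{proof}
The bundle $\phi_*\Oc_T(k)$ is generically generated by its sections, so its degree $kh+1-g-\delta$ is nonnegative. For the last statement, $\delta$ distinct points impose independent conditions in degree $\delta-1$.
\end{proof}

\begin{corollary}\label{covering}
If $d/\mu$ is sufficiently large, then $\covgon(X)>r/2$. In particular $X$ is not covered by curves of degree at most $r/2$.
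\end{corollary}

\begin{proof}
Let $T$ be the normalization of a general member of a covering family of curves on a resolution $W$. The ramification formula for the family gives $2g(T)-2\ge K_W\cdot T\ge rH\cdot T$. Apply Lemma~\ref{hurwitz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We have $d/\mu\ge d/m^{n+1}\ge1/c$. For $c$ small, Proposition~\ref{positive} shows that $K_W$ is big, and Corollary~\ref{covering} gives the bound.
\end{proof}

\section{The asymptotic degree of irrationality of normal divisors}

We will deduce Theorem~\ref{thmA} from an extension theorem that applies to all maps of small degree.

\begin{theorem}\label{extension}
There is a constant $\epsilon>0$ such that every dominant rational map $X\dra\P^n$ of degree $\delta\le\epsilon d^2/(\lambda\mu)$ is the restriction of a fibration $\psi$ of $Y$ with $X\cdot C_\psi<2\delta$.
\end{theorem}

The proof has four steps:
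\begin{itemize}
\item the generic fiber $\Gamma$ lies on a curve $C$ of small degree (Lemma~\ref{oncurve});
\item the existence of $C$ limits how much the preimage of a general line can meet the singularities of $X$ (Lemmas~\ref{surface} and~\ref{fewsing});
\item as a result, $\Gamma$ is more than half of $C\cap X$ (Lemma~\ref{half});
\item the same would hold for any other moving part of $C\cap X$, so there is none.
\end{itemize}

We begin with a statement about points. Its planar part is classical; compare \cite{LP,Banerjee,Picoco}.

\begin{lemma}\label{oncurve}
Let $\K$ be a field of characteristic zero. Let $\Gamma\subset\P^N_\K$ be a closed point of degree $\delta$ that fails to impose independent conditions on forms of degree $k$. If $32N\delta\le k^2$, then $\Gamma$ lies on an integral curve over $\K$ of degree at most $2\delta/k$.
\end{lemma}

\begin{proof}
Let $\pi$ be any linear projection to $\P^2_\K$ that embeds $\Gamma$. Then $\pi(\Gamma)$ also fails to impose independent conditions in degree $k$. Let $Q$ be a nonzero form of least degree $f$ vanishing on $\pi(\Gamma)$. It is irreducible over $\K$, and $\binom{f+1}2\le\delta$, so $f\le k/4$. A complete intersection of type $(f,k-f+2)$ imposes independent conditions in degree $k$. So every form of degree $k-f+2$ vanishing on $\pi(\Gamma)$ is divisible by $Q$, and
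\[
\delta\ \ge\ \binom{k-f+4}2-\binom{k-2f+4}2\ \ge\ \frac{fk}2 .
\]
Thus $f\le f_0:=\lfloor2\delta/k\rfloor$.

Let $\mathfrak a\subset\Oc_{\P^N}$ be generated by the forms of degree $f_0$ that vanish on $\Gamma$. Suppose that $\Gamma$ is isolated in $V(\mathfrak a)$. Over $\overline\K$, its points are then isolated points of the scheme defined by the multiplier ideal $\mathcal J(\mathfrak a^N)$. As $Nf_0\le k$, Nadel vanishing \cite[9.4.15]{Laz} gives $H^1(\mathcal J(\mathfrak a^N)(k))=0$. So $\Gamma$ imposes independent conditions in degree $k$, a contradiction.

Hence $\Gamma$ lies on an integral curve $C\subset V(\mathfrak a)$. A general $\pi$ maps $C$ to a plane curve of the same degree, which is contained in the corresponding curve $Q=0$. So $\deg C\le f_0$.
\end{proof}

For the last of the four steps we need to allow multivalued maps.

\medskip
\noindent\textbf{Assumptions.} Let $\nu\colon W\to X$ be an alteration, and let $\phi\colon W\to\P^n$ be a generically finite morphism of degree $\delta\le\epsilon d^2/(\lambda\mu)$. Assume that $(\nu,\phi)$ maps $W$ birationally onto its image $\overline W\subset Y\times\P^n$. Let $\ell\subset\P^n$ be a general line. Put $T:=\phi^{-1}(\ell)$ and $h:=H\cdot T>0$. The constant $\epsilon$ is taken sufficiently small, and implied constants do not depend on it.

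\medskip
Since $\mu\le\lambda$ and $\delta\ge1$, we have $d/\mu\ge\epsilon^{-1/2}$. So Proposition~\ref{positive} applies, $r$ is large, and $\delta=O(\epsilon r^2)$. By Bertini's theorem \cite[3.3.1]{Laz}, $T$ is a smooth irreducible curve. It moves in a covering family, so it has nonnegative degree on pseudoeffective classes. Adjunction gives
\begin{equation}\label{eq:genus}
2g(T)-2+2\delta=K_W\cdot T+(n+1)\delta\ >\ K_W\cdot T\ \ge\ rh .
\end{equation}

Let $\K=\C(\P^n)$, and let $\Gamma\subset\P^N_\K$ be the generic fiber of $\overline W\to\P^n$. By \eqref{eq:genus} and Lemma~\ref{hurwitz}, $\Gamma$ fails to impose independent conditions in degree $\lfloor r/2\rfloor$. By Lemma~\ref{oncurve} it lies on an integral curve $C\subset\P^N_\K$ of some degree $f\le5\delta/r$. It follows that
\begin{equation}\label{eq:small}
f/r=O(\epsilon),\qquad f^2/\delta=O(\epsilon),\qquad\lambda f/d=O(\epsilon).
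\end{equation}
The variety $Y$ is cut out by forms of bounded degree, so $C\subset Y_\K$ by B\'ezout's theorem.

Let $\Cc\subset Y\times\P^n$ be the closure of $C$, with projections $p\colon\Cc\to Y$ and $q\colon\Cc\to\P^n$. It is integral of dimension $n+1$ and contains $\overline W$. By specialization, every fiber of $q$ is a union of curves of degree at most $f$. The image of $p$ contains $X$, and it is not equal to $X$ by Corollary~\ref{covering}. So $p$ is surjective and generically finite.

A general projection $\pi\colon\P^N\dra\P^2$ maps $\Cc$ birationally onto a hypersurface $\{Q_\pi=0\}\subset\P^2\times\P^n$, of bidegree $(f,\beta)$ for some $\beta$. The surface $q^{-1}(\ell)$ is integral, again by Bertini's theorem. Let $S$ be the minimal resolution of its normalization. We also write $C$ for the class of a fiber of $S\to\ell$.

\begin{lemma}\label{surface}
The curve $T$ maps birationally onto a curve $T'\subset S$, and
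\[
\beta\delta\le3fh,\qquad T'^2\ge K_W\cdot T-4fh .
\]
\end{lemma}

\begin{proof}
For a general pair $(\pi,\ell)$ the center of $\pi$ misses $p(q^{-1}(\ell))$. So $q^{-1}(\ell)$ maps finitely and birationally onto the surface $\overline S=\{Q_\pi=0\}\subset\P^2\times\ell$, and $H^2=\beta$ on $S$. Adjunction on $\overline S$ gives
\[
K_S\sim(f-3)H+(\beta-2)C-Z,
\]
with $Z$ supported over $\Sing\overline S$. The pushforward of $Z$ to the normalization is the conductor, and $-Z$ is nef over the normalization because the resolution is minimal. So $Z$ is effective by the negativity lemma \cite[3.39]{KM}.

The curve $T$ is birational to its image in $\overline S$. A general fiber of $\overline S\to\ell$ is a reduced plane curve, with at most $f^2<\delta$ singular points. Hence the image of $T$ is not contained in $\Sing\overline S$, and its strict transform $T'$ is not contained in $Z$. By \eqref{eq:genus},
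\begin{equation}\label{eq:self}
T'^2\ \ge\ 2g(T)-2-K_S\cdot T'\ \ge\ K_W\cdot T-fh-\beta\delta .
\end{equation}
The class $\delta H-fT'$ is orthogonal to the nonzero nef class $C$, so the Hodge index theorem gives $\delta^2\beta-2\delta fh+f^2T'^2\le0$. Together with \eqref{eq:self} and $K_W\cdot T\ge0$, this yields
\[
\beta\delta(\delta-f^2)\le fh(2\delta+f^2).
\]
By \eqref{eq:small} we have $\delta\ge4f^2$, so $\beta\delta\le3fh$. Substituting in \eqref{eq:self} gives the second inequality.
\end{proof}

\begin{lemma}\label{fewsing}
The map $p$ is \'etale at the generic point of $\overline W$, and $\Delta\cdot T\le8n\lambda fh$.
\end{lemma}

\begin{proof}
Take $n$ general projections. Regard the corresponding equations $Q_1,\dots,Q_n$ as sections of $\Oc(f,\beta)$ on $Y\times\P^n$ that vanish on $\Cc$. Along $\Cc$ write $dQ_i=d_yQ_i+d_bQ_i$ according to the two factors, and put
\[
\Theta:=d_bQ_1\wedge\dots\wedge d_bQ_n\in H^0\big(\Cc,\Oc(nf,n\beta-n-1)\big).
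\]
At a general point $(y,b)\in\Cc$, the hypersurface $Q_i(-,b)=0$ is smooth at $y$, and its tangent hyperplane is a general hyperplane containing the tangent line of $q^{-1}(b)$. So the $d_yQ_i$ are independent, and the $dQ_i$ cut out the tangent space of $\Cc$. Since $p$ is generically \'etale, $\Theta\ne0$.

On $C$ the section $\Theta$ has at most $nf^2<\delta$ zeros, so it does not vanish at $\Gamma$. Near the generic point of $\overline W$ the scheme $\{Q_1=\dots=Q_n=0\}$ is therefore \'etale over $Y$, and so it coincides with $\Cc$. This proves the first claim.

Let $\sum\theta_PP$ be the divisor of $\Theta$ on $W$. By Lemma~\ref{surface},
\begin{equation}\label{eq:theta}
\textstyle\sum\theta_P\,(P\cdot T)\ \le\ nfh+n\beta\delta\ \le\ 4nfh .
\end{equation}
Consider a divisor $P$ with $j_P>0$ and $P\cdot T>0$. Then $\phi|_P$ is generically finite, while $\nu|_P$ is not, by Proposition~\ref{elem}(2). At a general point of $P$ there is thus a tangent vector $v$ with $d\nu(v)=0$ and $d\phi(v)\ne0$. All the $d_bQ_i$ vanish on $d\phi(v)$, so $\theta_P\ge1$.

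Now localize the exact sequence
\[
\phi^*\Omega_{\P^n}\longrightarrow\Omega_{W/Y}\longrightarrow\Omega_{W/Y\times\P^n}\longrightarrow0
\]
at the generic point of $P$. In $\Omega_W$ we have $d_bQ_i=-d_yQ_i$. So the first map kills the $d_bQ_i$, and its image has length at most $\theta_P$. To bound the last term, choose coordinates $u,w_2,\dots,w_n$ on $W$ with $P=\{u=0\}$ and with the $w_i$ pulled back from $\P^n$. Locally $\Theta$ is the pullback of a function on $Y\times\P^n$. So the last term is a quotient of $\Omega_W/\langle d\Theta,dw_2,\dots,dw_n\rangle$, which has length $\ord_P(\partial_u\Theta)=\theta_P-1$.

Therefore $k_P+1\le2\theta_P$, and so $j_P\le2\lambda\theta_P$. Now sum over $P$ and use \eqref{eq:theta}.
\end{proof}

\begin{lemma}\label{half}
We have $\delta>\frac12\,L\cdot C$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and Lemmas~\ref{surface} and~\ref{fewsing},
\[
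T'^2\ \ge\ L'\cdot T-2h-\Delta\cdot T-4fh\ \ge\ L'\cdot T-(8n+6)\lambda fh .
\]
Since $L'\cdot T\ge\kappa dh$, \eqref{eq:small} shows that $T'^2>\frac34L'\cdot T'$. The image of $S$ in $Y$ is not contained in $X$, but the image of $T'$ is. So $L'-T'$ is effective on $S$, and as $L'$ is nef, $L'^2\ge L'\cdot T'$.

Put $\sigma=\delta/(L'\cdot C)$. Then $T'-\sigma L'$ is orthogonal to $C$, and the Hodge index theorem gives
\[
0\ \ge\ (T'-\sigma L')^2\ >\ \big(\tfrac34-2\sigma+\sigma^2\big)\,L'\cdot T' .
\]
Hence $\sigma>\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Apply the above to a resolution $W$ of the given map. We claim that $\overline W$ is the only component of $p^{-1}(X)$ that dominates $X$. Suppose that $\overline W_2$ is another. If $q(\overline W_2)\ne\P^n$, then $\overline W_2$ is a component of $q^{-1}(q(\overline W_2))$. It is then covered by curves of degree at most $f$, and so is $X$, contrary to Corollary~\ref{covering}.

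So the generic fiber of $\overline W_2\to\P^n$ is a closed point $\Gamma_2\ne\Gamma$ of $C\cap X_\K$. Its degree $\delta_2$ satisfies
\begin{equation}\label{eq:sum}
\delta+\delta_2\le L\cdot C .
\end{equation}
By Lemma~\ref{half} we have $\delta_2<\delta$, so a resolution of $\overline W_2$ also satisfies our assumptions. Thus $\Gamma_2$ lies on an integral curve $C_2$ of degree $f_2\le5\delta_2/r$, and $\delta_2>\frac12L\cdot C_2$. By \eqref{eq:small} we have $ff_2<\delta_2$. Two distinct integral curves over $\K$ have no common component over $\overline\K$, so B\'ezout's theorem gives $C_2=C$. Then $\delta+\delta_2>L\cdot C$, which contradicts \eqref{eq:sum} and proves the claim.

Over the generic point of $X$ the map $p$ is finite and flat. By the claim and Lemma~\ref{fewsing}, its fiber there is a single reduced point with residue field $\C(X)$. So $p$ is birational, and $\psi=q\circ p^{-1}$ restricts to the given map. The inequality is Lemma~\ref{half}.
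\end{proof}

It remains to compute the degree of a restricted fibration. Given a fibration $\psi$, let $Y'\to Y$ be a birational morphism from a smooth projective variety on which $\psi$ is regular, and let $C'\subset Y'$ be a general fiber. Then
\begin{equation}\label{eq:defect}
\deg(\psi|_X)=X\cdot C_\psi-b(X,\psi),\qquad b(X,\psi):=\sum_P\ord_P(X)\,(P\cdot C'),
\end{equation}
where $P$ runs over the exceptional divisors of $Y'\to Y$. The degree is understood to be zero if $\psi|_X$ is not dominant.

\begin{lemma}\label{defect}
If $C_\psi$ has degree $f$, then $0\le b(X,\psi)\le2mf^2$.
\end{lemma}

\begin{proof}
Write $K_{Y'}=K_Y+\sum a_PP$, with $a_P\ge1$. Since $(Y,\frac1mX)$ is log canonical, $\ord_P(X)\le m(a_P+1)\le2ma_P$. Moreover
\[
\textstyle\sum a_P(P\cdot C')=\deg K_{C'}-K_Y\cdot C_\psi\le f(f-3)+f\le f^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Implied constants in this proof do not depend on $B$. Each of (a), (b) and (c) gives $\lambda\mu=O(d/B)$; for (a) this follows from Lemma~\ref{lct}. By Proposition~\ref{elem}(4), also $m=O(d/B)$.

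Let $e=\mfd(Y,A)$. Every fibration satisfies $A\cdot C_\psi\ge\kappa\deg C_\psi$ and $|E\cdot C_\psi|\le\deg C_\psi$. So if $X\cdot C_\psi=O(d)$, then $C_\psi$ has bounded degree, and Lemma~\ref{defect} gives
\begin{equation}\label{eq:final}
X\cdot C_\psi=d\,(A\cdot C_\psi)+O(1),\qquad\deg(\psi|_X)\ge d\,(A\cdot C_\psi)-O(m).
\end{equation}
In particular $\mfd(Y,X)=de+O(1)$. For $B$ large an $X$-minimal fibration has positive degree on $X$, so $\irr(X)\le\mfd(Y,X)$.

For $B$ large this implies $\irr(X)\le\epsilon d^2/(\lambda\mu)$. By Theorem~\ref{extension}, a map computing $\irr(X)$ is the restriction of a fibration $\psi$ with $X\cdot C_\psi=O(d)$. By \eqref{eq:final},
\[
d\,(A\cdot C_\psi)-O(m)\ \le\ \irr(X)\ \le\ de+O(1).
\]
Since $A\cdot C_\psi\ge e$ is an integer and $m=O(d/B)$, for $B$ large we get $A\cdot C_\psi=e$. This proves (1) and (2). Under the hypothesis of (3) we have $b(X,\psi)=0$, so $\irr(X)=X\cdot C_\psi\ge\mfd(Y,X)$.
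\end{proof}

\section{Normal divisors with small degree of irrationality}

In this section $n\ge2$. We give two constructions, which together prove Theorem~\ref{thmB}.

\begin{example}\label{ex:double}
Let $m,k\ge2$ and $d=mk$. Let $a(x_0,\dots,x_{n+1})$ be a general form of degree $k$, and put
\[
X=\{a^m=x_2x_0^{d-1}+x_1^d\}\subset\P^{n+1}.
\]
By Bertini's theorem $X$ is smooth away from the locus where both sides vanish. On that locus it is singular exactly where the differential of the right side vanishes. So $\Sing X=\{a=x_0=x_1=0\}$ has dimension $n-2$, and $X$ is normal.

At a singular point, $a,x_0,x_1$ are part of a coordinate system, and $x_2$ is either a unit or a further coordinate. So $m(X)=m$, and the formula for the threshold of a sum of functions in separate variables \cite[8.21]{Kollar} gives
\[
\lct(\P^{n+1},X)=\min\Big\{1,\ \frac1m+\frac1d+\frac1{d-1}\Big\}\ \ge\ \frac1m+\frac2d .
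\]

Set $x_0=1$. The subfield $\C(a,x_1,x_3,\dots,x_n)$ of $\C(X)$ contains $x_2=a^m-x_1^d$, and $x_{n+1}$ satisfies an equation of degree $k$ over it. This subfield has transcendence degree $n$ and is generated by $n$ elements, so it is purely transcendental. Hence $\irr(X)\le d/m$, whereas $\mfd(\P^{n+1},X)=d$.
\end{example}

\begin{example}\label{ex:ordinary}
Let $A$ be ample, and fix $d_0\geq0$ such that $L_0=d_0A+E$ is very ample. For $k\gg0$ let $f_0,f_1,f_2$ be general sections of $kA$, and let $Z$ be their common zero locus. For $m\ge2$ and $d=mk+d_0$, let $X\in|dA+E|$ be defined by a general form of degree $m$ in $f_0,f_1,f_2$ with coefficients in $H^0(Y,L_0)$.

The strict transform $\widetilde X\subset\mathrm{Bl}_ZY\subset Y\times\P^2$ is a general member of a very ample linear system, so it is smooth and irreducible. Thus $X$ is smooth away from $Z$, and hence normal. The relative canonical divisor of $\widetilde X\to X$ is $-(m-2)$ times the restriction of the exceptional divisor. So every prime divisor $P$ over $X$ satisfies $k_P-j_P\ge-(m-2)\ord_PI_Z$. Along $Z$ the $f_i$ are part of a coordinate system on $Y$, and every wedge product of $n$ coordinate differentials involves at least two of the $df_i$. So $k_P+1\ge2\ord_PI_Z$. The two inequalities give $\lambda(X)\le m/2$.

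The general fiber of $\widetilde X\to\P^2$ has dimension $n-2$ and degree $k^2\,(L_0\cdot A^2\cdot H^{n-2})$. Combining this map with a general linear projection to $\P^{n-2}$ gives $\irr(X)=O(k^2)$, uniformly in $m$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (1) is Example~\ref{ex:double} with $m=2$. For (2), take $m=tk$ in Example~\ref{ex:ordinary}. Then $d\ge tk^2$, so $\lambda(X)\le\sqrt{td}$ and $\irr(X)=O(d/t)$. Fix a sufficiently large integer $t$ and let $k\to\infty$.
\end{proof}

\section{The degree of irrationality of very general divisors}

In this section $A$ is ample, and we prove Theorem~\ref{thmD}. The first lemma is a standard application of Ein's method \cite{Ein}; for $E=0$ see also \cite{Fakhruddin}.

\begin{lemma}\label{nocurves}
Fix an integer $\gamma$. For $d\gg0$, a very general $X\in|L|$ contains no curve of gonality at most $\gamma$.
\end{lemma}

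\begin{proof}
Let $V=H^0(Y,L)$, and let $M_L$ be the kernel of $V\otimes\Oc_Y\to\Oc_Y(L)$. Choose $a\ge1$ such that the ideal of the diagonal of $Y\times Y$ is a quotient of a sum of copies of $\Oc(-aH,-aH)$. Twist by $L$ on the second factor and push forward to the first. Relative Serre vanishing shows that $M_L(aH)$ is globally generated for $d\gg0$. The universal divisor $\mathcal X\subset Y\times V$ is the total space of $M_L$. So its tangent bundle is an extension of $T_Y$ by $M_L$, and $T_{\mathcal X}|_X(aH)$ is nef.

Let $T$ be the normalization of a curve of degree $h$ on a very general $X$. Then $T\to X$ deforms with $X$ over an \'etale neighborhood in $V$, so its normal sheaf is a quotient of $T_{\mathcal X}|_T$. Hence
\[
2g(T)-2\ \ge\ (K_Y+L)\cdot T-a(n-1)h .
\]
For $d\gg0$ the right side is at least $2\gamma h$, and we conclude by Lemma~\ref{hurwitz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
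Let $e=\mfd(Y,A)$, and let $f_0$ bound the degree of $C_\psi$ for all $A$-minimal $\psi$. For $d\gg0$ and $X$ smooth, Theorem~\ref{thmA}, \eqref{eq:defect} and \eqref{eq:final} give
\begin{equation}\label{eq:min}
\irr(X)-de=\min_\psi\big(E\cdot C_\psi-b(X,\psi)\big),\qquad\mfd(Y,X)-de=\min_\psi E\cdot C_\psi,
\end{equation}
where $\psi$ runs over the $A$-minimal fibrations. We must show that the first quantity is independent of $d$ for very general $X$.

Let $k_0\subset\C$ be a countable algebraically closed field over which $Y,A,E$ are defined. Call a complex point of a $k_0$-variety \textit{generic} if it lies on no proper closed $k_0$-subvariety. Any two generic points are conjugate under $\mathrm{Aut}(\C/k_0)$. This group acts on the subschemes and the fibrations of $Y$, and it preserves all the quantities in \eqref{eq:min}. Let $X\in|dA+E|$ and $X'\in|d'A+E|$ be generic, with $d,d'\gg0$. By symmetry it suffices to prove that $\irr(X')-d'e\le\irr(X)-de$.

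Choose $\psi$ attaining the first minimum for $X$. As in \cite{BDELU}, we first observe that every divisor $P$ contributing to $b(X,\psi)$ is centered at a point. Indeed, the center of $P$ lies in $X$, and $P\to\P^n$ is generically finite of degree at most $2f_0^2$ by Lemma~\ref{defect}. If the center had positive dimension, the preimage in $P$ of a general line would map onto a curve in $X$ of gonality at most $2f_0^2$, contrary to Lemma~\ref{nocurves}.

The conditions $\ord_P\ge\ord_P(X)$ for these divisors $P$ therefore define a finite subscheme $\xi\subset X$. Its length is bounded in terms of $f_0$ and $n$, by Lemma~\ref{defect}. Every divisor $X''$ containing $\xi$ has $b(X'',\psi)\ge b(X,\psi)$. So it is enough to show that $X'$ contains a conjugate of $\xi$, since the conjugate of $\psi$ can then be used in \eqref{eq:min}.

Let $Z$ be the closed $k_0$-subvariety of the Hilbert scheme of $Y$ of which $\xi$ is a generic point. Let $V_d=H^0(Y,dA+E)$ and
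\[
\mathcal I_d=\{(\eta,F)\in Z\times V_d\ :\ F|_\eta=0\}.
\]
Since the length is bounded, for $d$ larger than a constant the space $V_d$ surjects onto $\Oc_Y(L)\otimes\Oc_Y/I_\eta^2$ for every $\eta\in Z$. In particular $\mathcal I_d$ is a vector bundle over $Z$. Let $\eta$ be a smooth point of $Z$, and trivialize $L$ near $\eta$. The projection $\mathcal I_d\to V_d$ has surjective differential at $(\eta,F)$ if and only if the map
\[
T_\eta Z\subset\mathrm{Hom}(I_\eta/I_\eta^2,\Oc_\eta)\longrightarrow\Oc_\eta,\qquad v\longmapsto v(F),
\]
is surjective. This condition involves only the class of $F$ in $I_\eta/I_\eta^2$, and every class occurs. So whether $\mathcal I_d\to V_d$ is dominant does not depend on $d$.

It is dominant for our $d$, because it is defined over $k_0$ and the generic divisor $X$ contains $\xi$. So it is dominant for $d'$. A generic point of $\mathcal I_{d'}$ then maps to generic points of both $Z$ and $V_{d'}$. After conjugating, we find that $X'$ contains a conjugate of $\xi$.
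\end{proof}

\begin{thebibliography}{99}

\bibitem{Banerjee} I.~Banerjee, \textit{Error terms for the motives of discriminant complements and a Cayley--Bacharach theorem}, arXiv:2403.07272.

\bibitem{BCD} F.~Bastianelli, R.~Cortini and P.~De Poi, \textit{The gonality theorem of Noether for hypersurfaces}, J. Algebraic Geom. 23 (2014), 313--339.

\bibitem{BDELU} F.~Bastianelli, P.~De Poi, L.~Ein, R.~Lazarsfeld and B.~Ullery, \textit{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. 153 (2017), 2368--2393.

\bibitem{CCZ} N.~Chen, B.~Church and J.~Zhao, \textit{Curves on complete intersections and measures of irrationality}, arXiv:2406.12101.

\bibitem{dF} T.~de Fernex, \textit{Birational rigidity of singular Fano hypersurfaces}, arXiv:1208.6073.

\bibitem{dFD} T.~de Fernex and R.~Docampo, \textit{Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. 16 (2014).

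\bibitem{dFEI} T.~de Fernex, L.~Ein and S.~Ishii, \textit{Divisorial valuations via arcs}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem{Deligne} P.~Deligne, \textit{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem{DP} A.~Dimca and S.~Papadima, \textit{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. 158 (2003).

\bibitem{Ein} L.~Ein, \textit{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988).

\bibitem{Fakhruddin} N.~Fakhruddin, \textit{Zero cycles on generic hypersurfaces of large degree}, preprint, 2002.

\bibitem{Fulton} W.~Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GL} O.~Gabber and F.~Loeser, \textit{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).

\bibitem{Huh} J.~Huh, \textit{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013).

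\bibitem{Ishii} S.~Ishii, \textit{Mather discrepancy and the arc spaces}, Ann. Inst. Fourier 63 (2013).

\bibitem{Kollar} J.~Koll\'ar, \textit{Singularities of pairs}, in Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, 1997.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{Laz} R.~Lazarsfeld, \textit{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{LSU} J.~Levinson, D.~Stapleton and B.~Ullery, \textit{Minimal degree fibrations in curves and the asymptotic degree of irrationality of divisors}, arXiv:2304.09963.

\bibitem{LMW} Y.~Liu, L.~Maxim and B.~Wang, \textit{Generic vanishing for semi-abelian varieties and integral Alexander modules}, Math. Z. 293 (2019); arXiv:1707.09806.

\bibitem{LP} A.~F.~Lopez and G.~P.~Pirola, \textit{On the curves through a general point of a smooth surface in $\P^3$}, Math. Z. 219 (1995).

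\bibitem{MS} T.~Matsuoka and F.~Sakai, \textit{The degree of rational cuspidal curves}, Math. Ann. 285 (1989).

\bibitem{Picoco} N.~Picoco, \textit{Geometry of points satisfying Cayley--Bacharach conditions and applications}, arXiv:2201.01665.

\bibitem{SST} D.~Siersma, J.~Steenbrink and M.~Tib\u{a}r, \textit{On Huh's conjectures for the polar degree}, arXiv:1805.08175.

\bibitem{Teissier} B.~Teissier, \textit{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque 7--8 (1973).

\bibitem{Varchenko} A.~N.~Varchenko, \textit{Semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface}, Dokl. Akad. Nauk SSSR 270 (1983).

\end{thebibliography}

\end{document}
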